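\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\la{\lambda}
\def\si{\sigma}
\def\e{\varepsilon}
\def\vt{\vartheta}
\def\rd{\,{\rm d}}
\def\CV{{\rm CV}}

\begin{document}

\title{\bf On the Possible Periodic Spectra of\\ the One-Dimensional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Binding and Rynne showed that for $p\ne2$ the one-dimensional $p$-Laplacian can have arbitrarily many periodic eigenvalues whose eigenfunctions have the same number of zeros. Their work leaves open whether these eigenvalues are always finite in number, and which sets they can form. We prove that they can be uncountable, and we identify the possible sets for smooth potentials. For every $p\ne2$, a non-empty compact set occurs, in the range where the coefficient of the equation is positive, if and only if it has box dimension zero. Small copies of any such set are produced by potentials or weights arbitrarily close to constants. It follows that for every $p\ne2$ the $p$-Laplacian of a smooth, almost flat Riemannian torus can have uncountable spectrum. The proof solves an inverse problem for the Dirichlet eigenvalues of translated coefficients by the Nash--Moser theorem.
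\end{abstract}

\tableofcontents

\section{The Problem and the Main Theorem}\label{s1}

Let $p\in(1,\infty)$, $p'=p/(p-1)$ and $\phi_p(x)=|x|^{p-2}x$. Given a potential $V$ and a weight $w>0$ on the circle $\T=\R/\Z$, we study the equation
\begin{equation}\label{eq}
(\phi_p(\dot x))\dot{}+(\la w(t)+V(t))\phi_p(x)=0,\qquad x\in\R .
\end{equation}
For $k\in\N=\{1,2,\dots\}$, let $\si_k(V,w)$ be the set of those $\la\in\R$ for which \eqref{eq} has a solution such that
\[
x(t+1)\equiv(-1)^kx(t),\qquad\mbox{$x$ has exactly $k$ zeros in $[0,1)$}.
\]
These are periodic eigenvalues for even $k$ and anti-periodic eigenvalues for odd $k$. In the unperturbed case,
\[
\si_k(0,1)=\{\la_k\},\qquad \la_k:=(k\pi_p)^p,\qquad \pi_p:=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)}.
\]

When $p=2$, \eqref{eq} is Hill's equation. Then $\si_k$ has at most two elements, the end-points of the $k$-th instability interval. For general $p$, Zhang \cite{Zh} obtained the smallest and the largest element of $\si_k(V,1)$ by means of rotation numbers, and raised the question of further eigenvalues. Binding and Rynne \cite{BR07,BR08} proved that these exist for every $p\ne2$: a small potential, or a weight close to $1$, can split an unperturbed periodic eigenvalue into at least $n$ eigenvalues, for any given $n$. See also \cite{Bi,DT}. These results lead to the following problem.
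\[
{\bf P}:\qquad\mbox{\it Is $\si_k(V,w)$ always finite? If not, which sets can it be?}
\]
We know of no earlier example in which $\si_k$ is infinite.

A bounded set $K\subset\R$ has {\it box dimension zero} if, for every $\alpha>0$, it can be covered by $O(\e^{-\alpha})$ intervals of length $\e$ as $\e\to0$. Our answer to problem {\bf P} is the following.

\begin{thm}\label{main}
Let $p\ne2$.

{\rm(1)} Let $V,w\in C^\infty(\T)$ and $w>0$. Suppose that
\begin{equation}\label{pos}
\la w(t)+V(t)>0\qquad\mbox{for all }t\in\T,\ \la\in\si_k(V,w).
\end{equation}
Then $\si_k(V,w)$ is compact and has box dimension zero. It is finite if $V,w$ are real analytic. Condition \eqref{pos} holds for all large $k$, and for all $k$ if $V=0$.

\smallskip
\noindent Conversely, let $K\subset\R$ be any non-empty compact set of box dimension zero.

{\rm(2)} For every sufficiently large $k$ there is $V\in C^\infty(\T)$ such that
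\[
\si_k(V,1)=K,
\]
and \eqref{pos} holds with $w=1$.

{\rm(3)} For every $k\in\N$ and all small $\e>0$ there are $V_\e,w_\e\in C^\infty(\T)$ such that
\[
\si_k(V_\e,1)=\si_k(0,w_\e)=\la_k+\e K .
\]
Moreover, $V_\e\to0$ and $w_\e\to1$ in $C^\infty$ as $\e\to0$.
\end{thm}

Some comments on the theorem are in order.

$\bullet$ Parts (1) and (2) form a characterization. The non-empty sets $\si_k(V,1)$ with $V$ smooth and \eqref{pos} valid are exactly the non-empty compact sets of box dimension zero. This class is the same for all $p\ne2$.

$\bullet$ One may take for $K$ any finite set, the set $\{0\}\cup\{2^{-j}:j\in\N\}$, or the Cantor set
\begin{equation}\label{cantor}
\Big\{\sum_{j\ge1}e_j2^{-j^2}:\ e_j\in\{0,1\}\Big\}.
\end{equation}
The set $\{0\}\cup\{1/j:j\in\N\}$ is excluded by part (1).

$\bullet$ Part (1) needs infinite smoothness. For every finite $\ell$, a potential of class $C^\ell$ can give a set $\si_k$ of positive Hausdorff dimension (Corollary \ref{finite}). However, $\si_k$ has measure zero for all integrable coefficients (Lemma \ref{null}).

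$\bullet$ Part (3) yields closed Riemannian manifolds of class $C^\infty$ on which the $p$-Laplacian, with no potential and no weight, has uncountable spectrum (Corollary \ref{torus}).

The proof is organized as follows. In \S\ref{s2} we identify $\si_k$ with the set of critical values of a function of $\tau\in\T$, namely the $k$-th Dirichlet eigenvalue on $(\tau,\tau+1)$. This gives part (1). It also reduces parts (2) and (3) to prescribing that function for $k=1$.

In \S\ref{s3} we study the map from the coefficient to this function. Its derivative is an integral operator with kernel $|x|^p$, where $x$ is the Dirichlet eigenfunction. For $p\ne2$ the kernel has a singularity of order $\min\{p,p'\}\in(1,2)$. It lies at the zeros of $x$ if $p<2$, and at the maximum of $x$ if $p>2$. Because of this singularity the derivative smooths only by a finite amount, and we can invert it on functions of a sufficiently short period.

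In \S\ref{s4} we apply the Nash--Moser theorem, and prove Theorem \ref{main} and the two corollaries. Remaining questions and related work are discussed in \S\ref{s5}.

\section{Preliminary Results on Eigenvalues and Critical Values}\label{s2}

\subsection{Pr\"ufer coordinates}

Let $u$ be the solution of $(\phi_p(\dot u))\dot{}+\la_1\phi_p(u)=0$ with $u(0)=0$ and $u(1/2)=1$. It is odd and positive on $(0,1)$. It satisfies $u(t+1)=-u(t)$ and
\[
|u|^p+|\dot u/c|^p\equiv1,\qquad c:=(\la_1/(p-1))^{1/p}.
\]
The function $S:=|u|^p$ is even, $1$-periodic and $C^1$, with mean value $1/p$. It is smooth outside $\frac12\Z$. On $(0,1/2)$ one has $S'=pc\,S^{1/p'}(1-S)^{1/p}$. Integrating from the two ends of this interval gives
\[
c\vt=S^{1/p}P_0(S),\qquad (p-1)c\,(1/2-\vt)=(1-S)^{1/p'}P_1(1-S),
\]
where $S=S(\vt)$, and $P_0,P_1$ are analytic near $0$ with $P_i(0)=1$. We raise these equalities to the powers $p$ and $p'$ and invert them. For small $z$ this gives
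\begin{equation}\label{exp}
S(z)=\Psi_0(|z|^p),\qquad S(1/2+z)=\Psi_1(|z|^{p'}),
\end{equation}
where $\Psi_0,\Psi_1$ are analytic near $0$ and $\Psi_i'(0)\ne0$.

Write $\la w+V=\la_1(1+\beta)$. For a nonzero solution of \eqref{eq}, the generalized Pr\"ufer substitution \cite{El,Zh}
\[
x=\rho^{1/p}u(\vt),\qquad \dot x=\rho^{1/p}\dot u(\vt),\qquad\rho>0,
\]
turns the equation into
\begin{equation}\label{pr}
\dot\vt=1+\beta(t)S(\vt),\qquad \dot\rho=-\beta(t)S'(\vt)\rho .
\end{equation}
The zeros of $x$ are the times at which $\vt\in\Z$, and $\vt$ crosses the integers only upwards. Hence $\la\in\si_k$ if and only if some solution of \eqref{pr} satisfies
\begin{equation}\label{bc}
\vt(t+1)=\vt(t)+k,\qquad\rho(t+1)=\rho(t)
\end{equation}
for one, and then for every, $t$.

Put $U:=|x|^p$. Then
\begin{equation}\label{U}
U=\rho S(\vt),\qquad\dot U=\rho S'(\vt).
\end{equation}
The variational equation for $\vt$ under a variation $\delta\beta$ of $\beta$ can be written as
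\begin{equation}\label{var}
(\rho\,\delta\vt)\dot{}=U\,\delta\beta .
\end{equation}

\begin{lem}\label{null}
Let $V,w\in L^1(\T)$ and $w>0$.

{\rm(1)} The set $\si_k(V,w)$ is closed and has measure zero.

{\rm(2)} If $V,w$ are continuous and $\la\in\si_k(V,w)$, then
\[
\min(\la w+V)\le\la_k\le\max(\la w+V).
\]

{\rm(3)} One has $\si_k\big(k^pV(k\,\cdot),w(k\,\cdot)\big)=k^p\si_1(V,w)$.
\end{lem}

\begin{proof}
Let $P(y,\la)$ be the value $\vt(1)$ when $\vt(0)=y$. By \eqref{var},
\[
\partial_yP=\rho(0)/\rho(1),\qquad\partial_\la P>0.
\]
Thus \eqref{bc} says that $P=y+k$ and $\partial_yP=1$ for some $y\in[0,1]$. This is a closed condition on $\la$. The equation $P=y+k$ defines $\la$ as a $C^1$ function of $y$ on an open set, and $\si_k$ is the set of its critical values. Sard's theorem gives (1).

By \eqref{var}, $P$ increases strictly when $\beta$ is increased everywhere. Also $P=y+k$ when $\la w+V\equiv\la_k$. This gives (2).

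To prove (3), we rescale time. Then $k^p\la$ belongs to the left-hand side if and only if \eqref{pr} has a solution with $\vt(k)=\vt(0)+k$ and $\rho(k)=\rho(0)$. The first equality means that $\vt(0)$ is a periodic point of the increasing map $P(\cdot,\la)-1$. It is therefore a fixed point. In that case $\rho(k)/\rho(0)=(\rho(1)/\rho(0))^k$, so the two equalities are equivalent to \eqref{bc} with $k=1$.
\end{proof}

\subsection{Eigenvalues as critical values}

The function used in the last proof has only limited smoothness. We obtain a smoother one by taking $\vt$ as the independent variable. Let $V,w\in C^1(\T)$, $w>0$, and $\la>\la_*:=\max(-V/w)$. Then $\beta>-1$ and $\dot\vt>0$. The solution with $\vt(\tau)=0$ has an inverse function $t=T(\vt;\tau,\la)$, which is determined by
\begin{equation}\label{T}
\frac{{\rm d}T}{{\rm d}\vt}=f:=\frac1{1+\beta(T)S(\vt)},\qquad T(0)=\tau .
\end{equation}
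The non-smooth function $S$ now depends only on the independent variable. Hence $T$ is $C^1$, smooth or analytic in $(\tau,\la)$ whenever $V,w$ are. Since $\dot\vt=1$ at the zeros of $x$, \eqref{var} gives
\begin{equation}\label{dT}
\partial_\tau T(k)=\frac{\rho(\tau)}{\rho(T(k))},\qquad
\delta T(k)=-\frac1{\rho(T(k))}\int_\tau^{T(k)}U\,\delta\beta\rd t .
\end{equation}
In particular $\partial_\la T(k)<0$. So the equation
\[
T(k;\tau,\la)=\tau+1,\qquad\la>\la_*,
\]
defines a function $\la=\mu_k(\tau)$ on an open subset of $\T$, with the same regularity as $V,w$. It is the $k$-th Dirichlet eigenvalue on $(\tau,\tau+1)$. We write $\CV(g)$ for the set of critical values of a function $g$.

\begin{lem}\label{cv}
One has $\si_k(V,w)\cap(\la_*,\infty)=\CV(\mu_k)$. Moreover, $\mu_k^{-1}(J)$ is compact for every compact $J\subset(\la_*,\infty)$.
\end{lem}

\begin{proof}
Every eigenfunction has a zero $\tau$, and we may assume that $\vt(\tau)=0$. At $t=\tau$ the first condition in \eqref{bc} is $\la=\mu_k(\tau)$. By \eqref{dT}, the second one is $\partial_\tau T(k)=1$, that is, $\mu_k'(\tau)=0$. The last assertion holds because the graph of $\mu_k$ meets $\T\times J$ in a closed set.
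\end{proof}

The link between periodic eigenvalues and Dirichlet eigenvalues of translates is classical for $p=2$, and appears in \cite{Zh} for general $p$. For descriptions of periodic eigenvalues through the Pr\"ufer angle, see also \cite{BR07,BV}.

\subsection{Critical values of smooth functions}

The next lemma is essentially contained in the work of Yomdin \cite{Yo} and of Bates and Norton \cite{BN}. We include a proof.

\begin{lem}\label{box}
{\rm(1)} If a function $g$ of one variable is smooth near a compact set $A$, then $g(\{\tau\in A:g'(\tau)=0\})$ has box dimension zero.

{\rm(2)} If $K\ne\emptyset$ is compact and has box dimension zero, then $K=\CV(g)$ for some smooth periodic function $g$, whose period can be prescribed.
\end{lem}

\begin{proof}
(1) Fix $n\ge1$ and cover $A$ by $O(1/\ell)$ intervals of small length $\ell$. On each of them, let $Q$ be a Taylor polynomial of $g$ of degree $n$. Then $|g-Q|\le C\ell^{n+1}$ and $|g'-Q'|\le C\ell^n$. The critical points of $g$ lie in $\{|Q'|\le C\ell^n\}$. This set has at most $2n$ components, and $Q$ varies by at most $C\ell^{n+1}$ on each of them. Hence the critical values are covered by $O(1/\ell)$ intervals of length $O(\ell^{n+1})$. Since $n$ is arbitrary, (1) follows.

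(2) If $K$ is a point, take a constant. Otherwise let $G_1,G_2,\dots$ be the bounded components of $\R\setminus K$, with lengths $d_1\ge d_2\ge\cdots$. At least $i$ intervals of length $d_i/2$ are needed to cover $K$. Hence $d_i=O(i^{-n})$ for every $n$. Also $K$ has measure zero. The function
\[
\xi(y):=\sum_i i^{-2}d_i^{-1}\,|G_i\cap(-\infty,y)|
\]
is a homeomorphism of $[\min K,\max K]$ onto an interval $[0,\ell_0]$. It maps $G_i$ onto an interval $J_i=(t_i,t_i+i^{-2})$. Choose a smooth function $\psi$ with $\psi=0$ on $(-\infty,0]$, $\psi=1$ on $[1,\infty)$ and $\psi'>0$ on $(0,1)$. Put
\begin{equation}\label{g}
g(t):=\min K+\sum_i d_i\,\psi\big(i^2(t-t_i)\big).
\end{equation}
This series converges in every $C^n(\R)$, and $g'\ne0$ exactly on $\bigcup J_i$. For $y\in K$, the gaps to the left of $y$ have total length $y-\min K$, so $g(\xi(y))=y$. Thus $\CV(g)=K$. All derivatives of $g$ vanish at $0$ and at $\ell_0$. It remains to extend $g|_{[0,\ell_0]}$ by even reflections and to rescale the variable.
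\end{proof}

\section{Analysis of the Dirichlet Eigenvalue Map}\label{s3}

\subsection{The map and its tame estimates}

We treat potentials and weights together. Fix $\iota\in\{0,1\}$. For a function $b$ on $\T$ and a number $\nu$, set
\begin{equation}\label{cases}
\la=\la_1(1+\nu),\qquad
(V,w)=\begin{cases}(\la_1b,\,1)&\mbox{if }\iota=0,\\ (0,\,1+b)&\mbox{if }\iota=1.\end{cases}
\end{equation}
Then $\beta=\nu+b+\iota\nu b$. Let $\|\cdot\|_n$ denote the $C^n$ norm.

Suppose that $b\in C^1(\T)$ and $\|b\|_0<1/8$. Then $\beta$ increases with $\nu$. It lies in $(-1,0)$ for $\nu=-1/4$ and is positive for $\nu=1/4$. Hence for each $\tau$ there is a unique
\[
\nu=:F(b)(\tau)\in(-1/4,1/4)
\]
such that $T(1)=\tau+1$. Clearly $F(0)=0$, and $F$ commutes with translations. Lemmas \ref{null}(2) and \ref{cv} give
\begin{equation}\label{key}
\si_1(V,w)=\la_1+\la_1\CV(F(b)).
\end{equation}

We use the terminology of Hamilton \cite{Ha}. A continuous map $P$ between spaces of smooth functions is {\it tame} if, near each point, $\|P(b)\|_n\le C_n(1+\|b\|_{n+d})$ for some fixed $d$ and all large $n$. It is {\it smooth tame} if it is smooth and if $P$ and all the derivatives $D^jP(b)[h_1,\dots,h_j]$ are tame.

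From now on $T(\vt,\tau)$ denotes the solution of \eqref{T} with $\nu=F(b)(\tau)$. It satisfies $T(\vt+1,\tau)=T(\vt,\tau)+1$. For $n\ge1$ we put
\[
M=M_n(b):=(1+\|b\|_{n+1})^{1/n}.
\]

\begin{lem}\label{tame}
Let $b$ be smooth and $\|b\|_1<1/16$. For $1\le l\le n+1$, the $l$-th derivatives in $\tau$ of $F(b)(\tau)$ and of $T(\vt,\tau)$ are bounded by $C_nM^{l-1}$. The map $F$ is smooth tame on this set of functions $b$.
\end{lem}

\begin{proof}
More generally, let $b$ depend smoothly on a parameter $e\in[-1,1]^j$. We take its norms in all the variables and assume that $\|b\|_1<1/8$. Call a function {\it admissible} if its derivatives of order $l$ are $O(M^{l-1})$ for $1\le l\le n+1$. By the interpolation inequality for $C^l$ norms, $b$ is admissible.

Compositions of admissible functions are admissible. Indeed, each term of the chain rule of order $l$ is bounded by
\[
CM^{i-1}M^{l_1-1}\cdots M^{l_i-1}=CM^{l-1},\qquad l_1+\dots+l_i=l.
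\]
In particular $1/(1+\beta S(\vt))$ is an admissible function of $(t,\nu,e)$, uniformly in $\vt$.

Differentiate \eqref{T} $l$ times in the independent parameters $(\tau,\nu,e)$. The highest derivative of $T$ solves a linear equation with a bounded coefficient. By induction and the count above, the inhomogeneous term is $O(M^{l-1})$. Gronwall's inequality shows that $T$ is admissible in $(\tau,\nu,e)$, uniformly for $\vt\in[0,1]$.

By \eqref{pr} and \eqref{dT}, $|\partial_\nu T(1)|$ is bounded below by a positive constant. Differentiating the identity $T(1)=\tau+1$, we find by the same induction that the implicit function $\nu(\tau,e)$ is admissible. So is the function obtained by inserting it in $T$. This proves the first assertion.

Now apply this to $b+\sum e_ih_i$, with $\|h_i\|_1$ small, and differentiate once in each $e_i$ at $e=0$. We obtain
\[
\|D^jF(b)[h_1,\dots,h_j]\|_n\le C\Big(1+\|b\|_{n+j}+\sum_i\|h_i\|_{n+j}\Big).
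\]
By multilinearity this extends to $h_i$ in any $C^1$-bounded set. The differentiated equations also show that all these derivatives depend continuously on $b$ and $h_i$ in the $C^\infty$ topology.
\end{proof}

Let $U(t,\tau)=|x(t)|^p$ for $t\in[\tau,\tau+1]$, where $x$ is the Dirichlet eigenfunction with $\nu=F(b)(\tau)$. We normalize it by
\[
\int_\tau^{\tau+1}U\,(1+\iota b)\rd t=1+\iota\nu
\]
and extend $U$ periodically in $t$. Since $\delta\beta=(1+\iota b)\delta\nu+(1+\iota\nu)\delta b$, formula \eqref{dT} gives
\begin{equation}\label{DF}
\big(DF(b)h\big)(\tau)=-\int_\T U(t,\tau)h(t)\rd t .
\end{equation}

We regard $\beta$, $\dot\beta=(1+\iota\nu)b'$, $f$ and $\rho$ as functions of $(\vt,\tau)$ through $t=T(\vt,\tau)$, $0<\vt<1$, and extend them periodically in $\vt$. The function $\rho$ may then jump at the integers. Away from the integers,
\begin{equation}\label{dth}
\partial_\vt\rho=-\beta S'f\rho,\qquad\partial_\vt f=-(\dot\beta fS+\beta S')f^2 .
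\end{equation}
As $\|b\|_1\to0$, equations \eqref{pr}, \eqref{T} and \eqref{dT} show that, uniformly,
\begin{equation}\label{small}
\nu\to0,\quad\partial_\tau\nu\to0,\quad f\to1,\quad\rho\to p,\quad T-\tau-\vt\to0,\quad\partial_\tau T\to1 .
\end{equation}
In the rest of this section $b$ is smooth and $\|b\|_1$ is sufficiently small.

Let $A$ be a function of $\tau$ which depends on $b$ and possibly on $\vt$. We call it {\it controlled} if
\[
|\partial_\tau^lA|\le C_nM_n(b)^l\qquad(0\le l\le n,\ n\ge1),
\]
with $C_n$ independent of $b$ and $\vt$. This property is preserved by sums, by products, and by integration in $\vt$ over bounded intervals. It is also preserved by applying a function which is smooth near the closure of the range. By Lemma \ref{tame} and the chain rule, $\nu,\beta,\dot\beta$ and $f$ are controlled. By \eqref{dth} and the normalization of $U$, so are $\rho$, $\partial_\vt\rho$ and $\partial_\vt f$.

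\subsection{The principal part of the derivative}

Here the hypothesis $p\ne2$ enters. Put
\[
r:=\min\{p,p'\}\in(1,2),\qquad
\vt_*:=\begin{cases}0&\mbox{if }p<2,\\ 1/2&\mbox{if }p>2.\end{cases}
\]
By \eqref{exp}, there is $\gamma\ne0$ such that
\begin{equation}\label{strong}
S(\vt_*+z)=S(\vt_*)+\gamma|z|^r+O(|z|^{2r}),
\end{equation}
and this expansion may be differentiated three times. At the other singular point $\vt_*+1/2$ the exponent is $\max\{p,p'\}>2$. Hence $S'$ and $S''$ tend to $0$ at that point, and $S'''$ is integrable near it. With $c_r:=r(r-1)(r-2)$, it follows that
\[
\omega(z):=|z|^{r-2}+|S''(\vt_*+z)|+\big|S'''(\vt_*+z)-\gamma c_r\,{\rm sgn}(z)|z|^{r-3}\big|
\]
is integrable on $(-1/2,1/2)$. Note that $\omega\ge1$ there.

Fix a smooth function $\chi$ which is supported in $(-1/4,1/4)$ and equals $1$ near $0$. Let $E_\pm$ be the $1$-periodic extension of $\chi(s)\max\{\pm s,0\}^r$ from $[-1/2,1/2]$. Define
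\[
m(\tau):=T(\vt_*,\tau),\qquad a_\pm(\tau):=\gamma\,\rho(\vt_*\pm0,\tau)\,f(\vt_*,\tau)^{1-r},
\]
\[
R(t,\tau):=U(t,\tau)-\sum_\pm a_\pm(\tau)E_\pm(t-m(\tau)).
\]
By \eqref{small}, $m$ is a diffeomorphism of $\T$. The functions $a_\pm$ are controlled, and they tend to $p\gamma$ uniformly as $\|b\|_1\to0$.

\begin{lem}\label{kernel}
The function $R(\cdot,\tau)$ belongs to $C^2(\T)$, and its second derivative is absolutely continuous. For $0<|z|<1/2$,
\[
(\partial_t^3R)\big(T(\vt_*+z,\tau),\tau\big)=\omega(z)A(z,\tau),
\]
where $A$ is controlled, uniformly in $z$.
\end{lem}

\begin{proof}
Differentiating \eqref{U} by means of \eqref{pr}, we obtain, away from the two singular points,
\begin{align*}
\partial_tU&=\rho S',\qquad\qquad\partial_t^2U=\rho\big(f^{-1}S''-\beta S'^2\big),\\
\partial_t^3U&=\rho f^{-2}S'''+\rho\big(\dot\beta S-2\beta f^{-1}S'\big)S''+\rho\big(\beta^2S'-\dot\beta\big)S'^2 .
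\end{align*}
For $|z|<1/2$ we write
\[
T(\vt_*+z,\tau)-m(\tau)=z\eta,\qquad\eta(z,\tau):=\int_0^1f(\vt_*+sz,\tau)\rd s .
\]
The functions $\eta$ and $\partial_z\eta$ are controlled. Also $\eta$ is close to $1$, so that $|z\eta|<3/4$. For $0<\pm s<3/4$ one has $E_\mp(s)=0$ and $E_\pm'''(s)=|s|^{r-3}\chi_\pm(s)$, where $\chi_\pm$ is smooth and $\chi_\pm(0)=\pm c_r$.

Let $0<\pm z<1/2$. Up to terms of the form $\omega(z)$ times a controlled function, $\partial_t^3R$ equals
\[
|z|^{r-3}\Big\{\pm\gamma c_r\,\rho f^{-2}-a_\pm\,\eta^{r-3}\chi_\pm(z\eta)\Big\}.
\]
Since $\eta(0,\tau)=f(\vt_*,\tau)$, the choice of $a_\pm$ makes the expression in braces tend to $0$ as $z\to\pm0$. Its $z$-derivative is controlled. Hence it equals $|z|$ times a controlled function. This proves the stated formula, and shows that $\partial_t^3R$ is integrable.

It remains to exclude jumps at the two singular points. The functions $U$ and $\partial_tU$ are continuous, because $S=S'=0$ where $\rho$ jumps. So $R(\cdot,\tau)$ is $C^1$. At $\vt_*+1/2$ both one-sided limits of $\partial_t^2U$ are $0$, and the subtracted terms are smooth. At $\vt_*$, \eqref{strong} gives, for small $\pm z>0$,
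\[
\partial_t^2R=r(r-1)|z|^{r-2}\big\{\gamma\rho f^{-1}-a_\pm\eta^{r-2}\big\}+O(|z|^{2r-2}).
\]
The expression in braces is $O(|z|)$. Hence both one-sided limits of $\partial_t^2R$ are $0$.
\end{proof}

We now compose \eqref{DF} with $m^{-1}$, which moves the main singularity to the diagonal. Put
\[
L(b)h:=-\big(DF(b)h\big)\circ m^{-1},\qquad (I_\pm h)(y):=\int_\T E_\pm(s)h(y+s)\rd s .
\]
For $\alpha\in\R$ we use the Sobolev norms
\[
|h|_\alpha^2:=|\hat h(0)|^2+\sum_{j\ne0}|2\pi j|^{2\alpha}|\hat h(j)|^2 .
\]
By H\"older's and Young's inequalities, for $0\le l<n$, $M\ge1$ and $\e>0$,
\begin{equation}\label{int}
M^{n-l}|v|_l\le\e|v|_n+C_{n,\e}M^n|v|_0 .
\end{equation}

\begin{prop}\label{dec}
One has
\[
L(b)h=\sum_\pm\tilde a_\pm\,I_\pm h+{\mathcal R}(b)h,
\]
where $\tilde a_\pm:=a_\pm\circ m^{-1}$ are controlled and
\begin{equation}\label{rem}
|{\mathcal R}(b)h|_n\le C_n\big(|h|_{n-3}+M^n|h|_0\big)\qquad(n\ge3).
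\end{equation}
\end{prop}

\begin{proof}
By definition, $({\mathcal R}(b)h)(m(\tau))=\int_\T R(t,\tau)h(t)\rd t$. Let $H$ be the periodic function of mean zero with $H'''=h-\hat h(0)$. Lemma \ref{kernel} allows three integrations by parts. After the substitution $t=T(\vt_*+z,\tau)$ we get
\[
\int_\T Rh\rd t=\hat h(0)\int_\T R\rd t-\int_{-1/2}^{1/2}\omega(z)\,A f\,H\big(T(\vt_*+z,\tau)\big)\rd z .
\]
Here $\int_\T R\rd t=\int_0^1\rho Sf\rd\vt-\sum_\pm a_\pm\int_\T E_\pm$ is controlled.

The $l$-th derivatives of $m^{-1}$ and of $\Theta_z:=T(\vt_*+z,m^{-1}(\cdot))$ are $O(M^{l-1})$, by the count made in Lemma \ref{tame}. Hence composition with $m^{-1}$ preserves controlled functions. Moreover, the $n$-th derivative of $((Af)\circ m^{-1})\,(H\circ\Theta_z)$ is a sum of the functions $H^{(l)}\circ\Theta_z$, $0\le l\le n$, with coefficients $O(M^{n-l})$.

By \eqref{small}, $\Theta_z$ is a diffeomorphism of $\T$ with $\Theta_z'\ge1/2$. So the $L^2$ norm of that derivative is at most $C\sum_{l\le n}M^{n-l}|H|_l$, uniformly in $z$. We apply \eqref{int} and integrate against $\omega$. Since $|H|_n\le|h|_{n-3}$ and $|H|_0\le|h|_0$, this gives \eqref{rem}.
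\end{proof}

\subsection{Inversion of the derivative}

The operators $I_\pm$ are Fourier multipliers. By the standard asymptotics for a power singularity, their symbols are
\[
\int_\T E_\pm(s)e^{2\pi{\rm i}js}\rd s=\Gamma(r+1)(\mp2\pi{\rm i}j)^{-r-1}+O(|j|^{-3}).
\]
For $b=0$ we have $(L(0)h)(y)=p\int_\T S(\vt_*+s)h(y+s)\rd s$. This is a multiplier whose symbol equals $1$ at $j=0$. By Proposition \ref{dec} with $n=3$, its symbol for large $|j|$ is
\[
-2p\gamma\,\Gamma(r+1)\sin(\pi r/2)\,|2\pi j|^{-r-1}+O(|j|^{-3}).
\]
Since $1<r<2$, the first term is nonzero and dominates. We fix $N=N(p)\ge2$ such that the symbol has no zero with $|j|\ge N$. Let
\[
X:=\{h\in C^\infty(\T):\ h(t+1/N)\equiv h(t)\}.
\]
There is a constant $C_*$, {\it independent of $\alpha$}, such that
\begin{equation}\label{free}
|h|_{\alpha-r-1}\le C_*|L(0)h|_\alpha,\qquad|I_\pm h|_\alpha\le C_*|h|_{\alpha-r-1}\qquad(h\in X,\ \alpha\in\R).
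\end{equation}
All the constructions above commute with translations. Thus for $b\in X$ we have $F(b)\in X$, the map $m$ commutes with translation by $1/N$, and $L(b)$ maps $X$ into itself.

\begin{prop}\label{inv}
There is $\delta>0$ such that $DF(b):X\to X$ is bijective for all $b\in X$ with $\|b\|_4<\delta$. The inverse is continuous in $(b,g)$, and
\begin{equation}\label{tinv}
\|DF(b)^{-1}g\|_n\le C_n\big(\|g\|_{n+4}+(1+\|b\|_{n+5})\|g\|_3\big)\qquad(n\ge0).
\end{equation}
\end{prop}

\begin{proof}
For $\zeta\in[0,1]$ put $L_\zeta:=(1-\zeta)L(0)+\zeta L(b)$, and let $h\in X$. By Proposition \ref{dec},
\begin{equation}\label{split}
L(0)h=L_\zeta h-\zeta\sum_\pm(\tilde a_\pm-p\gamma)I_\pm h-\zeta\big({\mathcal R}(b)-{\mathcal R}(0)\big)h .
\end{equation}

We first estimate high norms. Let $\e_0:=1/(8C_*^2)$, and take $\delta$ so small that $\|\tilde a_\pm-p\gamma\|_0\le\e_0$. The Leibniz rule and \eqref{int} give
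\[
|(\tilde a_\pm-p\gamma)v|_n\le\e_0|v|_n+C_n\sum_{l<n}M^{n-l}|v|_l\le2\e_0|v|_n+C_nM^n|v|_0 .
\]
We insert $v=I_\pm h$ and use \eqref{rem}, \eqref{free} and \eqref{split}. For $n\ge3$ the result is
\[
|h|_{n-r-1}\le C_*|L_\zeta h|_n+\tfrac12|h|_{n-r-1}+C_n\big(|h|_{n-3}+M^n|h|_0\big).
\]
Since $0\le n-3<n-r-1$, the term $|h|_{n-3}$ can be absorbed by interpolation. Hence, with $\delta$ independent of $n$,
\begin{equation}\label{high}
|h|_{n-r-1}\le C_n\big(|L_\zeta h|_n+M^n|h|_0\big)\qquad(n\ge3).
\end{equation}

Next we remove the term $|h|_0$. The operator $L(b)-L(0)$ has the kernel
\[
U(t,m^{-1}(y))-pS(\vt_*+t-y).
\]
By \eqref{small}, this tends to $0$ uniformly as $\delta\to0$. So \eqref{free} gives
\[
|h|_{-r-1}\le C_*|L_\zeta h|_0+o(1)\,|h|_0 .
\]
For every $\e>0$ we also have $|h|_0\le\e|h|_{2-r}+C_\e|h|_{-r-1}$. We combine these two inequalities with \eqref{high} for $n=3$, where $M^3=1+\|b\|_4\le2$. Choosing first $\e$ and then $\delta$ small, we get $|h|_0\le C|L_\zeta h|_3$. Therefore
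\begin{equation}\label{apriori}
|h|_{n-r-1}\le C_n\big(|L_\zeta h|_n+(1+\|b\|_{n+1})|L_\zeta h|_3\big)\qquad(n\ge3).
\end{equation}

Let $X^\alpha$ be the completion of $X$ in the norm $|\cdot|_\alpha$. The operators $L_\zeta:X^{n-r-1}\to X^n$ are bounded. By \eqref{apriori} they are bounded below, uniformly in $\zeta$. Since $L_0=L(0)$ is bijective, the method of continuity shows that $L_1=L(b)$ is bijective. This holds for every $n\ge3$, so $L(b)$ is a bijection of $X$.

The equation $DF(b)h=g$ means that $L(b)h=-g\circ m^{-1}$. The chain rule and interpolation give
\[
|g\circ m^{-1}|_n\le C_n\big(\|g\|_n+(1+\|b\|_{n+1})\|g\|_0\big).
\]
By Sobolev's inequality, $\|h\|_n\le C_n|h|_{n+3-r}$. Now \eqref{tinv} follows from \eqref{apriori} with $n+4$ in place of $n$.

Finally, let $h_0=DF(b_0)^{-1}g_0$. Then
\[
DF(b)^{-1}g-h_0=DF(b)^{-1}\big(g-DF(b)h_0\big).
\]
By \eqref{tinv} and the continuity of $DF$, this tends to $0$ as $(b,g)\to(b_0,g_0)$.
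\end{proof}

\section{Construction of Coefficients with Prescribed Spectra}\label{s4}

\subsection{Solution of the inverse problem}

We need the following form of the Nash--Moser theorem, which combines Theorems II.3.1.1 and III.1.1.1 of \cite{Ha}.

\smallskip
{\it Let $X$ be the space of smooth functions on a closed manifold, and let $F$ be a smooth tame map from an open set ${\mathcal O}\subset X$ into $X$. Suppose that $DF(b)$ is bijective for every $b\in{\mathcal O}$, and that $(b,g)\mapsto DF(b)^{-1}g$ is continuous and tame on ${\mathcal O}\times X$. Then $F$ is locally invertible, and its local inverses are smooth tame.}
\smallskip

We apply it to the circle $\R/N^{-1}\Z$ and to ${\mathcal O}=\{b\in X:\|b\|_4<\delta\}$, where we may assume that $\delta<1/16$. Lemma \ref{tame} and Proposition \ref{inv} verify the hypotheses. This proves the following result.

\begin{thm}\label{inverse}
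Let $p\ne2$ and $\iota\in\{0,1\}$. There are open neighborhoods ${\mathcal U}\subset{\mathcal O}$ and ${\mathcal V}$ of $0$ in $X$ such that $F:{\mathcal U}\to{\mathcal V}$ is bijective, with a smooth tame inverse.
\end{thm}

In other words, every smooth $1/N$-periodic function close to $\la_1$ is the first Dirichlet eigenvalue $\mu_1(\tau)$ of a smooth potential, and also of a smooth weight.

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{null}, $\si_k(V,w)$ is compact. Part (2) of that lemma shows that its elements tend to $+\infty$ uniformly as $k\to\infty$, and that they are positive if $V=0$. This proves the assertions about condition \eqref{pos}.

Under \eqref{pos}, $\si_k$ lies in a compact interval $J\subset(\la_*,\infty)$. By Lemma \ref{cv}, it consists of the critical values taken by the smooth function $\mu_k$ on the compact set $\mu_k^{-1}(J)$. It has box dimension zero by Lemma \ref{box}(1). If $V,w$ are analytic, then so is $\mu_k$. An analytic function of one variable takes only finitely many critical values on a compact set. This proves part (1).

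Now let $K$ be given. By Lemma \ref{box}(2) there is $g\in X$ with $\CV(g)=K$. Whenever $\e/\la_k$ is small enough, Theorem \ref{inverse} provides the function
\[
b:=F^{-1}(\e g/\la_k)\in{\mathcal U}.
\]
By \eqref{key}, the coefficients \eqref{cases} satisfy $\si_1=\la_1+\e k^{-p}K$. Lemma \ref{null}(3) then gives
\begin{equation}\label{final}
\begin{split}
\si_k\big(\la_kb(k\,\cdot),\,1\big)&=\la_k+\e K\qquad\mbox{if }\iota=0,\\
\si_k\big(0,\,1+b(k\,\cdot)\big)&=\la_k+\e K\qquad\mbox{if }\iota=1 .
\end{split}
\end{equation}
For fixed $k$ we have $b\to0$ in $C^\infty$ as $\e\to0$. This proves part (3).

For part (2), take $\iota=0$, $\e=1$ and $k$ large. Put $V(t):=\la_k(1+b(kt))$. Adding the constant $\la_k$ to a potential shifts its spectrum by $-\la_k$, so \eqref{final} gives $\si_k(V,1)=K$. Since $V\ge7\la_k/8$, condition \eqref{pos} holds for large $k$. \qed

\subsection{Two consequences}

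On a closed Riemannian manifold, $\la$ is an eigenvalue of the $p$-Laplacian if the equation
\begin{equation}\label{man}
{\rm div}(|\nabla x|^{p-2}\nabla x)+\la\phi_p(x)=0
\end{equation}
has a nonzero weak solution.

\begin{cor}\label{torus}
Let $p\ne2$, and let $(Y,g_Y)$ be a smooth closed Riemannian manifold of dimension $d\ge1$. There are smooth metrics on $\T\times Y$, arbitrarily $C^\infty$-close to the product metric, for which the spectrum of the $p$-Laplacian contains a Cantor set. In particular, this applies to flat product tori of every dimension at least $2$.
\end{cor}

\begin{proof}
Take $w=w_\e$ from Theorem \ref{main}(3), with $k=2$ and with $K$ as in \eqref{cantor}. The metric
\[
w(t)^{2/p}\,{\rm d}t^2+w(t)^{2/(p'd)}g_Y
\]
has volume element $w\rd t\rd{\rm vol}_Y$. For a function $x$ of $t$ alone, $|\nabla x|^{p-2}\nabla x=w^{-1}\phi_p(\dot x)\partial_t$. Hence \eqref{man} reduces to \eqref{eq} with $V=0$. So the spectrum contains $\si_2(0,w)=\la_2+\e K$.
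\end{proof}

\begin{cor}\label{finite}
Let $p\ne2$ and $k,\ell\in\N$. There is $V\in C^\ell(\T)$, satisfying \eqref{pos} with $w=1$, such that $\si_k(V,1)$ has positive Hausdorff dimension.
\end{cor}

\begin{proof}
Take $\iota=0$. Since $F^{-1}$ is tame, there are integers $n>\ell$ and $n_1$ such that $F^{-1}$ is defined on a set $\{g\in X:\|g\|_{n_1}<\delta_1\}$ and maps it into a bounded subset of $C^n$.

Let $K$ be a symmetric self-similar Cantor set of dimension $1/D$, where $D>2n_1+1$. Its gaps satisfy $d_i=O(i^{-D})$, so the series \eqref{g} converges in $C^{n_1}$. As before we obtain a $1/N$-periodic function $g\in C^{n_1}$ with $\CV(g)=K$. After shrinking $K$ by a dilation, we may assume that $\|g\|_{n_1}<\delta_1$.

Let $g_j\to g$ be mollifications. A subsequence of $F^{-1}(g_j)$ converges in $C^\ell$ to some $b$ with $\|b\|_0\le1/16$. Continuous dependence in \eqref{T} gives $F(b)=g$. Since \eqref{key} holds for $b\in C^1$, the potential $V=\la_kb(k\,\cdot)$ has $\si_k(V,1)=\la_k+\la_kK$. Finally, $K\subset(-1/4,1/4)$, which gives \eqref{pos}.
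\end{proof}

\section{Conjectures and Comments}\label{s5}

\subsection{Conjectures}

Our argument loses derivatives, so it does not give the largest possible dimension of $\si_k$ for rough coefficients. By Proposition \ref{dec}, the derivative of $F$ smooths by $r+1$ derivatives. This suggests the following.

\begin{conj}
Let $p\ne2$. The supremum of the Hausdorff dimension of $\si_k(0,w)$ over all continuous positive weights is $1/(1+\min\{p,p'\})$.
\end{conj}

Theorem \ref{main} prescribes one set $\si_k$ at a time. We expect that finitely many of them are independent.

\begin{conj}
Let $p\ne2$, and let $K_1,\dots,K_n$ be non-empty compact sets of box dimension zero. There is a smooth potential $V$ such that $\si_k(V,1)$ contains a translated and dilated copy of $K_k$ for each $k=1,\dots,n$.
\end{conj}

We also do not know whether part (1) of Theorem \ref{main} holds for the finitely many $k$ at which \eqref{pos} may fail.

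\subsection{Comments}

The function $S$ explains why $p=2$ is exceptional. In that case $S(\vt)=\sin^2\pi\vt$, so $DF(0)$ annihilates all Fourier modes with $|j|\ge2$. In fact, for Hill's equation every potential of period $1/N$, $N\ge2$, has a one-point set $\si_1$. For $p\ne2$ the only such potentials with $b\in{\mathcal U}$ are the constants. Indeed, if $\si_1$ is a point, then $F(b)$ is constant by \eqref{key}. All small translates of $b$ then lie in ${\mathcal U}$ and have the same image under $F$. By Theorem \ref{inverse}, they coincide with $b$.

For the Dirichlet $p$-Laplacian on Euclidean domains, eigenvalues outside the Ljusternik--Schnirelmann sequence were found by Bobkov \cite{Bo}. Fern\'andez Bonder, Pinasco and Salort \cite{FPS} proved finiteness results for the lower part of that spectrum when $p$ is close to $2$. They record its discreteness and countability for a fixed $p\ne2$ as open questions. Corollary \ref{torus} answers the analogous questions on closed manifolds in the negative, but it does not address Euclidean domains. An earlier non-discrete spectrum is due to Brasco and Franzina \cite{BF}. Their example concerns an $L^q$ constraint with $q\ne p$, on an open set with infinitely many components.

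\end{document}
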